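\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large\bf Optimal decay rates for the growth-fragmentation equation\\ without monotonicity of the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauren\c cot and Perthame proved exponential convergence for the growth-fragmentation equation with constant coefficients and a monotone kernel. We remove the monotonicity assumption. For arbitrary kernels with $k$ fragments on average and data of bounded variation, the worst-case decay is, up to constants, $\sqrt{\log t}\,\exp(-\sqrt{2\log k\log t})$. Exponential decay persists as long as the defect of monotonicity is less than $k-1$, and this threshold is sharp. It also holds, with a universal exponent and for data in a weighted $L^2$-space, for every kernel that comes from an actual splitting into two or more pieces, in particular for every symmetric binary kernel. We find the order in $k$ of the best such exponent.
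\end{abstract}

\noindent{\bf Keywords} Growth-fragmentation equations, cell division, singular kernels, resolvent estimates, optimal rate of convergence.\\[2mm]
{\bf AMS Class. No.} 35B40, 45K05, 47D06, 92D25

\section{Introduction}

This paper is about the large time behaviour of the growth-fragmentation equation
\begin{equation}\label{eq:gf}
\left\{\begin{array}{l}
\displaystyle \partial_t n(x,t)+\partial_x n(x,t)+kB\,n(x,t)=B\int_0^\infty\kappa(x,y)\,n(y,t)\,dy,\\[3mm]
n(0,t)=0,\qquad n(\cdot,0)=n^0\in L^1(0,\infty).
\end{array}\right.
\end{equation}
Particles grow at unit speed and break at rate $B>0$ into $k>1$ pieces on average. The kernel $\kappa(dx,y)$ is a non-negative measure on $(0,y]$, Borel measurable in $y$, and throughout the paper
\begin{equation}\label{as}
\int\kappa(dx,y)=k,\qquad\int x\,\kappa(dx,y)=y .
\end{equation}
The number $\varrho=\int n(x,t)\,dx$ is then conserved, and $n(t)$ is expected to approach $\varrho N$, where $N$ is a steady state of integral one. We write $\|\cdot\|_p$ for the $L^p$-norm, and $\|\cdot\|_1$ also for the total variation norm of a measure.

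Following the work of Perthame and Ryzhik \cite{PR} on equal mitosis, Lauren\c cot and Perthame \cite{LP} proved that $\|n(t)-\varrho N\|_1=O(e^{-(k-1)Bt})$ for data with a finite first moment, provided that
\begin{equation}\label{mono}
F(x,y):=\kappa((0,x],y)\ \text{ is non-increasing in } y .
\end{equation}
Equal mitosis has since been described in finer detail \cite{BCGMZ,GBWZ}. Spectral gaps are also known for variable coefficients, when the kernel is self-similar \cite{MS,BCGM,CGY} or has a density that is bounded from below or depends continuously on $y$ \cite{CCM,BW,Cav}. The widest class of kernels that we know of is that of Villemonais and Watson \cite{VW}. They require a local Doeblin-type condition and point out that it does not seem to follow from \eqref{mono}. Some weight on the data is needed in any case \cite{BG}. All these convergence results rest on monotonicity or on some regularity of $\kappa$.

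Our purpose is to find what holds with neither. The first result assumes nothing beyond \eqref{as}. Extend $n^0$ by zero, let $\tau_sn^0=n^0(\cdot-s)$, and set
\[
r(t):=\sqrt{\log t}\;\exp\big(-\sqrt{2\log k\,\log t}\,\big),\qquad
\|n^0\|_*:=\|\partial_xn^0\|_1+\|(1+x)n^0\|_1 .
\]

\begin{theorem}\label{th:all}
For every kernel, \eqref{eq:gf} has a unique steady state $N\in L^1$ of integral one, and
\begin{equation}\label{eq:all}
\|n(t)-\varrho N\|_1\le C\Big(\sup_{0\le s\le r(t)}\|\tau_sn^0-n^0\|_1+r(t)\,\|(1+x)n^0\|_1\Big)\qquad\text{for } t\ge2 .
\end{equation}
The rate is optimal: for all large $t$,
\begin{equation}\label{eq:sharp}
c\,r(t)\le\sup_{\kappa}\ \sup_{\|n^0\|_*\le1}\|n(t)-\varrho N\|_1\le C\,r(t).
\end{equation}
The positive constants $c$ and $C$ depend only on $k$ and $B$.
\end{theorem}

So \eqref{mono} cannot simply be deleted from the theorem of \cite{LP}. To see how far it can be relaxed, we introduce the defect of monotonicity
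\[
d(\kappa):=\sup_{0<y<y'}\frac1{y'-y}\int_0^\infty\big(F(x,y')-F(x,y)\big)_+\,dx ,
\]
which vanishes exactly when \eqref{mono} holds.

\begin{theorem}\label{th:defect}
If $d(\kappa)\le d<k-1$, there are $C,\gamma>0$, depending only on $k$, $B$ and $d$, such that
\[
\|(1+x)(n(t)-\varrho N)\|_1\le Ce^{-\gamma t}\,\|(1+x)n^0\|_1\qquad\text{for } t\ge0 .
\]
On the other hand, there are a kernel with $d(\kappa)=k-1$ and a non-negative $n^0\in C_c^\infty(0,\infty)$ such that $\limsup_{t\to\infty}t^\varepsilon\|n(t)-\varrho N\|_1=\infty$ for every $\varepsilon>0$.
\end{theorem}

Assumption \eqref{as} only expresses conservation of mass on average, whereas in cell division mass is conserved at each event. This fact alone restores exponential decay. We call $\kappa$ a \emph{splitting kernel} if for each $y$ there are a random integer $m\ge2$ and random sizes $x_i>0$ such that
\[
x_1+\dots+x_m=y,\qquad\kappa(\cdot,y)=\E\,[\delta_{x_1}+\dots+\delta_{x_m}] .
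\]
Then $k=\E m\ge2$. For $k=2$ these are exactly the kernels that are symmetric under $x\mapsto y-x$. Let $\gamma_{\rm s}(k)$ be the supremum of the $\gamma$ for which
\begin{equation}\label{eq:split}
\|n(t)-\varrho N\|_1\le C(k,B,\gamma)\,e^{-\gamma Bt}\,\|(1+x)^2n^0\|_2\qquad\text{for } t\ge0
\end{equation}
holds for all data and all splitting kernels. For integer $k$, define $\gamma_{\rm f}(k)$ in the same way using only the kernels with a fixed number $m\equiv k$ of pieces.

\begin{theorem}\label{th:split}
There are absolute constants $c,C>0$ such that, for all $k\ge2$,
\[
c\,\frac{\log k}{k^3}\le\gamma_{\rm s}(k)\le C\,\frac{\log k}{k^3},\qquad\quad
\frac ck\le\gamma_{\rm f}(k)\le k\Big(1-\frac k\pi\sin\frac\pi k\Big).
\]
The last bound is asymptotically exact: $k\,\gamma_{\rm f}(k)\to\pi^2/6$ as $k\to\infty$.
\end{theorem}

In particular, all symmetric binary kernels, however rough, share one exponential rate. It is at most $(2-4/\pi)B$, which is less than the rate $B$ of the monotone case. The space $L^2$ can be replaced by $L^p$, $1<p<2$, with a smaller exponent, but not by $L^1$; see Section~\ref{sec:cr}.

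The proofs do not use the anti-derivative of \cite{LP}. We measure instead how fast fragmentation destroys an oscillation of a given frequency. Section~\ref{sec:ex} builds kernels that preserve oscillations for a long time and proves all the negative statements above. Section~\ref{sec:res} contains resolvent estimates valid for every kernel. The decay estimates are deduced in Sections~\ref{sec:p1}--\ref{sec:p3}, and a few remarks close the paper.

\section{Examples and resonances}\label{sec:ex}

Rescaling $x$ and $t$ by the same factor preserves our classes of kernels and changes $r(t)$ by a bounded factor for large $t$. From now on we therefore take
\[
kB=1,\qquad a:=1-\frac1k,\qquad K(y,dx):=\frac1k\,\kappa(dx,y),\qquad Kf(y):=\int f(x)K(y,dx).
\]
An exponent $\gamma$ in these units corresponds to $k\gamma$ in \eqref{eq:split}. Unless stated otherwise, constants depend only on $k$.

Let $Z_t$ be the Markov process that grows at unit speed and, at the times of a Poisson process of rate one, jumps from $y$ to a point with law $K(y,\cdot)$. Let $P_t$ be its transition kernel. The solution $n(t)=S_tn^0$, that is, the sum of the Duhamel series for \eqref{eq:gf}, is given by $\la n(t),f\ra=\la n^0,P_tf\ra$. The operators $S_t$ are contractions on finite measures, and
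\begin{equation}\label{eq:shift}
\|S_s\mu-\tau_s\mu\|_1\le2s\,\|\mu\|_1 ,
\end{equation}
since a jump occurs before time $s$ with probability at most $s$. Hence $\|\tau_sn(t)-n(t)\|_1\le4s\|n^0\|_1+\|\tau_sn^0-n^0\|_1\to0$ as $s\to0$. It follows that $n\in C([0,\infty);L^1)$, even for singular kernels.

Fix $0\le\chi\in C_c^\infty(1,2)$ of integral one. For small $h>0$ let $e_h(x)=e^{2i\pi x/h}$, and let $n_h$ be the solution with datum
\[
n_h^0(x)=\chi(x)\big(1+\cos(2\pi x/h)\big).
\]
These data are uniformly bounded, $\|n_h^0\|_*\le C/h$, and $\la n_h^0,e_h\ra\to1/2$ as $h\to0$. By Lemma~\ref{le:low} below, $|\la N,e_h\ra|\le h$ for every kernel, so that
\begin{equation}\label{eq:test}
\|n_h(t)-\varrho N\|_1\ge|\la n_h(t),e_h\ra|-2h .
\end{equation}

\medskip\noindent{\bf Lattice kernels.}
Let $p=\lceil2k\rceil$ and let $\cG$ be one of the grids
\[
\cG_h=(0,ph]\cup\{jh:\ j\ge p\},\qquad\cG_*=\{2^lj:\ l\in\Z,\ p\le j<2p\},
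\]
where $j$ is an integer. Put $\ell=ay$ if $ay\in\cG$. Otherwise let $\ell$ be the random variable with mean $ay$ whose values are the two neighbours of $ay$ in $\cG$. Let $K(y,\cdot)$ be the law of $y-\ell$. As $\ell\le(1+1/p)ay$, we have $y-\ell\ge y/(2k)$, and \eqref{as} holds. The variables $\ell,\ell'$ attached to $y<y'$ can be coupled so that $\ell\le\ell'$. Then
\[
\int_0^\infty(F(x,y')-F(x,y))_+dx\le k\,\E\big((y-\ell)-(y'-\ell')\big)_+\le k\,\E(\ell'-\ell)=(k-1)(y'-y),
\]
so $d(\kappa)\le k-1$.

Consider $\cG_h$ with $h\le Jk^{-J}$, where $J$ is a large integer. Every jump from a size $y\ge ph/a$ has its length in $h\Z$. Let $Z_0\ge1$, let $Y_j$ be the size just before the $j$-th jump, and let $\xi_1,\xi_2,\dots$ be the exponential waiting times. Since $y-\ell\ge y/k-h$,
\[
Y_j\ge k^{1-j}+\sum_{l=0}^{j-1}k^{-l}\xi_{j-l}-\frac ha .
\]
Set $A=(p+1)/a$ and $I=\lceil J-\sqrt J\,\rceil$. If $Y_j<ph/a$, then $k^{1-j}\le AJk^{-J}$, which forces $j\ge I$, and moreover $\sum_{l<I}k^{-l}\xi_{j-l}\le Ah$. Bounding the probability of this event by the volume of a simplex gives
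\[
\PP(Y_j<ph/a)\le\frac{(AJk^{-J})^I\,k^{I^2/2}}{I!}\le e^{AJ}k^{(J-J^2)/2}\qquad\text{for all } j .
\]
Take $J=\lceil\sqrt{2\log t/\log k}+C\rceil$, with $C$ so large that the right-hand side is $o(1/t)$. With probability tending to one as $t\to\infty$, there are at most $2t$ jumps before time $t$ and all their lengths lie in $h\Z$. In that case $e_h(Z_t)=e_h(t)e_h(Z_0)$. By \eqref{eq:test},
\begin{equation}\label{eq:quarter}
\|n_h(t)-\varrho N\|_1\ge1/4\qquad\text{for large } t .
\end{equation}
The choice $h=Jk^{-J}\ge c\,r(t)$ proves the lower bound in \eqref{eq:sharp}.

Now consider the single kernel built on $\cG_*$. Whenever $h$ is a power of $2$, jumps from $y\ge ph/a$ again have their length in $h\Z$. Since $y-\ell\ge y/(2k)$, the same computation applies with $2k$ in place of $k$. It gives \eqref{eq:quarter} for some $h\ge\exp(-C\sqrt{\log t})$, so that every $C^l$-norm of $n_h^0$ is $t^{o(1)}$. In the Fr\'echet space of smooth functions supported in $[1,2]$, the closed convex symmetric sets
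\[
\{n^0:\ \|n(t)-\varrho N\|_1\le j\,t^{-1/j}\text{ for all }t\ge1\},\qquad j=1,2,\dots,
\]
therefore have empty interior. By Baire's theorem some datum has no algebraic rate of convergence. It is the difference of two non-negative functions in $C_c^\infty(0,\infty)$, and one of these has no algebraic rate either. This proves the second part of Theorem~\ref{th:defect}; the equality $d(\kappa)=k-1$ follows from the first part.

\medskip\noindent{\bf Resonant splitting.}
Suppose that along a sequence $h\to0$, with a kernel that may depend on $h$,
\begin{equation}\label{eq:aver}
Ke_h/e_h=\Lambda-b_h'+o(1)\ \text{ in }L^\infty,\qquad b_h\text{ Lipschitz},\quad\|b_h\|_\infty\to0,
\end{equation}
for some constant $\Lambda$. This is the case if, outside an interval of length $o(1)$, the function $Ke_h/e_h$ is uniformly $o(1)$-close to an $h$-periodic function of mean $\Lambda$. Then $f=(1+b_h)e_h$ satisfies $f'+Kf-f=(2i\pi/h+\Lambda-1)f+o(1)$ in $L^\infty$. Testing \eqref{eq:gf} against $f$ and using \eqref{eq:test}, we get
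\begin{equation}\label{eq:slow}
\liminf_{h\to0}\|n_h(t)-\varrho N\|_1\ge\tfrac12\,e^{-(1-\Re\Lambda)t}\qquad\text{for each } t\ge0 .
\end{equation}
So \eqref{eq:split} can hold for these kernels only if $\gamma\le k(1-\Re\Lambda)$.

Given $y$, $h$ and $m$, let $s\in[-1/2,1/2)$ be congruent to $(m-1)y/h$ modulo $1$, and suppose that $x\in(0,y/(m-1))$ solves
\begin{equation}\label{eq:cong}
(y-x)/h\equiv s/m\pmod1 .
\end{equation}
Split $y$ into $m-1$ pieces of size $x$ and one of size $y-(m-1)x$. The last size also solves \eqref{eq:cong}, whence $\sum_ie_h(x_i)=m\,e^{-2i\pi s/m}e_h(y)$.

\medskip\noindent{\bf A fixed number of pieces.}
Take $m=k$, $h_j=2^{-j^2}$ and $x^0(y)=y/k$. For $j\ge1$ and $y\ge2^jk^2h_j$, let $x^j(y)$ be the solution of \eqref{eq:cong} with $h=h_j$ that lies in $[x^{j-1}(y),x^{j-1}(y)+h_j)$. For smaller $y$ let $x^j(y)=x^{j-1}(y)$. The limit $x(y)$ is at most $y/k+y/k^2<y/(k-1)$, and $\|x-x^j\|_\infty=o(h_j)$. We split $y$ as above with $x=x(y)$. This single kernel satisfies \eqref{eq:aver} along $(h_j)$, with
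\[
\Lambda=\int_{-1/2}^{1/2}e^{-2i\pi s/k}\,ds=\frac k\pi\sin\frac\pi k .
\]
The upper bound on $\gamma_{\rm f}(k)$ follows.

\medskip\noindent{\bf A random number of pieces.}
Let $|\cdot|_\T$ denote the distance to $\Z$, and set $q_0=\lfloor k\rfloor-1$ and $m_0=\lceil k^3\rceil$. By Dirichlet's theorem there is a least $q\in\{1,\dots,q_0\}$ with $|qy/h|_\T\le1/q_0$. For $y>m_0h$, choose $m\in\{q+1,m_0\}$ at random with mean $k$, and use the solution $x\in(0,h]$ of \eqref{eq:cong}. For $y\le m_0h$, use $\lfloor k\rfloor$ or $\lceil k\rceil$ equal pieces, with mean $k$. Then \eqref{eq:aver} holds. Each value of $q$ occupies at most a fraction $2/q_0$ of a period, and $m(1-\cos(2\pi s/m))\le2\pi^2s^2/m$. Hence
\[
k(1-\Re\Lambda)\le2\pi^2\Big(\sum_{q=1}^{q_0}\frac2{q_0}\cdot\frac1{q\,q_0^2}+\frac1{m_0}\Big)\le C\,\frac{\log k}{k^3}
\]
with $C$ absolute. This is the upper bound on $\gamma_{\rm s}(k)$.

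\section{Resolvent estimates}\label{sec:res}

For $0<\theta\le1$ let $[f]_\theta=\|f/(1+\theta x)\|_\infty$, and write $[f]=[f]_1$. These are equivalent norms on a complex Banach space $\cE$, and we use the same brackets for operator norms. We work with the dual operator
\[
Lf=f'+Kf-f,\qquad D(L)=\{f\in\cE:\ f'\in\cE\}.
\]
Functions in $D(L)$ are taken continuous on $[0,\infty)$, so $Kf$ is well defined. For $\Re z>-1$ put
\[
G_zf(x)=\int_0^\infty e^{-(1+z)s}f(x+s)\,ds,\qquad Q_z=G_zK .
\]
For continuous $f\in\cE$ and for $g\in\cE$,
\begin{equation}\label{eq:fix}
f\in D(L)\ \text{ and }\ (z-L)f=g\quad\Longleftrightarrow\quad f=Q_zf+G_zg .
\end{equation}
When $\Re z>0$, conditioning on the first jump shows that $\int_0^\infty e^{-zt}P_tg\,dt$ solves \eqref{eq:fix}. It is the only solution because $Q^j_{\Re z}(1+x)\to0$. Thus $R(z)=(z-L)^{-1}$ exists for $\Re z>0$ and is the Laplace transform of $P_t$. The operator $Q:=Q_0$ is a Markov kernel, and
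\[
|Q_{i\omega}f|\le Q|f|\quad(\omega\in\mathbb R),\qquad\int v\,Q(x,dv)=\frac{x+1}k .
\]
We fix $x_0=4/a^2$, so that $x_0\le16$ when $k\ge2$.

We shall use Harris's theorem in the following form, see \cite{HM,CM}. \emph{Let $\Pi$ be a Markov kernel on $[0,\infty)$ with $\int v\,\Pi(x,dv)\le\lambda x+b$, where $\lambda<1$. Assume that $\|\Pi(x,\cdot)-\Pi(x',\cdot)\|_1\le2-\delta$ for $x,x'\le A$, where $\delta>0$ and $A>2b/(1-\lambda)$. Then $\Pi$ has a unique invariant probability $\mu$, it has a finite mean, and $|\Pi^jf-\la\mu,f\ra|\le Ce^{-cj}(1+x)$ whenever $|f|\le1+x$. The constants $C,c>0$ depend only on $\lambda,b,\delta,A$.}

\begin{lemma}[Low frequencies]\label{le:low}
There is a stationary probability density $N$ with mean $1/a$ and $|\la N,e^{i\omega x}\ra|\le1/|\omega|$. Let $R_0(z)$ be the resolvent of the restriction of $L$ to $\cE_0=\{f\in\cE:\la N,f\ra=0\}$. There is $\omega_0\in(0,1/2]$, depending only on $k$ and absolute for $k\ge2$, such that $R_0(z)$ exists and $[R_0(z)]\le1/\omega_0$ for $|z|\le2\omega_0$.
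\end{lemma}

\begin{proof}
We have $Q(x,\cdot)\ge e^{-A}Q(A,\cdot)$ for $x\le A$. So Harris's theorem applies to $Q$, with $\lambda=b=1/2$ if $k\ge2$. Let $\mu$ be the invariant probability, whose mean is $1/(k-1)$, and let $N$ be its convolution with $e^{-x}{\bf 1}_{x>0}$. The claims on the mean and the Fourier transform of $N$ follow. For $f\in D(L)$,
\[
\la N,Lf\ra=\la\mu,G_0Lf\ra=\la\mu,Qf-f\ra=0 .
\]
Hence $z\la N,R(z)g\ra=\la N,g\ra$. So $N$ is stationary, and $R(z)$ restricts to $R_0(z)$ wherever it exists. If $g\in\cE_0$, then $\la\mu,G_0g\ra=0$, so $\sum_jQ^jG_0g$ converges and solves \eqref{eq:fix} with $z=0$. The solution is unique up to a constant. Thus $[R_0(0)]\le C$, and a Neumann series concludes.
\end{proof}

At other frequencies we look for cancellations in $Q_{i\omega}$, in the spirit of Dolgopyat's treatment of twisted transfer operators \cite{Do}. They are measured by
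\[
\Delta(x,h,\omega):=\min_{\alpha\in\mathbb R}\int_x^{x+h}\!\!\int\big(1-\cos(\omega(y-v)-\alpha)\big)\,K(y,dv)\,dy .
\]

\begin{lemma}[Cancellation]\label{le:two}
If $f$ is continuous and $|f|\le1$, then $|Q_{i\omega}^2f(x)|\le1-e^{-x-2h}\Delta(x,h,\omega)$.
\end{lemma}

\begin{proof}
By definition,
\[
Q_{i\omega}^2f(x)=e^{i\omega x}\int_x^\infty dy\int K(y,dv)\int_v^\infty dw\;e^{x-y+v-w}\,e^{-i\omega(y-v)}\,e^{-i\omega w}Kf(w),
\]
and the weight $e^{x-y+v-w}$ has total mass one. On the region $y<x+h<w$ the integral factorises, and the factor in $w$ has modulus at most $e^{-x-h}$. For some $\alpha$, the modulus of the other factor is $\int_x^{x+h}\!\int e^{x-y+v}\cos(\omega(y-v)-\alpha)K(y,dv)dy$. Since $e^{x-y+v}\ge e^{-h}$, the contribution of this region is less than its mass by at least $e^{-x-2h}\Delta$.
\end{proof}

The next lemma borrows from \cite{HM} the idea of tuning the weight to the available contraction.

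\begin{lemma}[From cancellation to the resolvent]\label{le:res}
Let $J\ge1$ and $\delta\in(0,1]$. Assume that $|Q_{i\omega}^Jf|\le1-\delta$ on $[0,x_0]$ for all continuous $f$ with $|f|\le1$. Then $R(i\omega)$ exists, and $[R(i\omega)]_\theta\le4J/\theta$ for $\theta=a\delta/2$.
\end{lemma}

\begin{proof}
A continuous $f$ with $[f]_\theta\le1$ is the sum of two continuous functions bounded by $1$ and by $\theta x$. As $Q^J(x,\cdot)$ has mean at most $(1-a)x+1/a$,
\[
|Q_{i\omega}^Jf(x)|\le1-\delta\,{\bf 1}_{x\le x_0}+\theta(1-a)x+\delta/2\le(1-\theta)(1+\theta x).
\]
The last inequality uses $\theta\le\min(a,\delta)/2$, and $a\theta x/2\ge\delta$ for $x\ge x_0$. Since $[Q_{i\omega}^j]_\theta\le2$ for all $j$ and $[G_{i\omega}]_\theta\le2$, the series $R(i\omega)=\sum_jQ_{i\omega}^jG_{i\omega}$ converges and obeys the stated bound.
\end{proof}

To estimate $\|n(t)-\varrho N\|_1$ it is enough to bound $\la n(t),f\ra$ for
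\begin{equation}\label{eq:f}
f\in\cE_0,\qquad|f|\le2 ,
\end{equation}
because $\la n(t)-\varrho N,\phi\ra=\la n(t),\phi-\la N,\phi\ra\ra$. For exponential decay we factorise the resolvent, as in \cite{MS}, and let Plancherel's theorem take the place of any regularity of $\kappa$.

\begin{lemma}[From the resolvent to exponential decay]\label{le:exp}
Assume that $[R(i\omega)]_\theta\le1/\lambda$ for all $|\omega|\ge\omega_0$. Then, for $0<\gamma<\min(\lambda,\omega_0)$,
\begin{equation}\label{eq:L2}
\|n(t)-\varrho N\|_1\le C(k,\theta,\lambda,\gamma)\,e^{-\gamma t}\,\|(1+x)^2n^0\|_2 .
\end{equation}
In particular, let $H=2\pi/\omega_0$ and assume that
\begin{equation}\label{eq:crit}
\Delta(x,H,\omega)\ge\Delta_0>0\qquad\text{for }x\le x_0,\ |\omega|\ge\omega_0 .
\end{equation}
Then \eqref{eq:L2} holds with $\gamma=c\Delta_0$ and $C=C(k,\Delta_0)$, where $c$ is absolute for $k\ge2$.
\end{lemma}

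\begin{proof}
Let $z$ lie in the strip $|\Re z|\le\gamma$. There $R(z)$ is uniformly bounded for $|\Im z|\ge\omega_0$, by a Neumann series, and $R_0(z)$ is uniformly bounded everywhere, by Lemma~\ref{le:low}. For $f$ as in \eqref{eq:f}, the Laplace transform of the continuous function $\la n(t)-e^{-t}\tau_tn^0,f\ra$ thus extends holomorphically to the strip as
\[
\Phi(z)=\la n^0,(R_0(z)-G_z)f\ra .
\]
Let $|\Im z|\ge\omega_0$. The identities $R=G_z+G_zKR=G_z+RKG_z$ give
\[
\Phi(z)=\big\la G_z^*n^0,\ g+K(1+R(z)K)G_zg\big\ra,\qquad g=KG_zf,\quad G_z^*n^0=\int_0^\infty e^{-(1+z)s}\tau_sn^0\,ds .
\]
Set $U(z)=\|(1+x)^2G_z^*n^0\|_2$ and $V(z)=\|g/(1+x)\|_2$. The Cauchy--Schwarz inequality yields $\|(1+x)G_z^*n^0\|_1\le U$ and $[G_zg]\le CV$, so $|\Phi|\le CUV$. We apply Plancherel's theorem in the variable $s$, at each fixed size, and use $|g|^2\le K|G_zf|^2$. On each vertical line $z=\sigma+i\omega$ of the strip this gives
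\[
\int U^2\,d\omega\le C\|(1+x)^2n^0\|_2^2,\qquad\int V^2\,d\omega\le\sup_{v\ge0}\int|G_zf(v)|^2d\omega\le C .
\]
Hence $\int|\Phi(\sigma+i\omega)|\,d\omega\le C\|(1+x)^2n^0\|_2$ uniformly for $|\sigma|\le\gamma$. By Fubini's theorem, the integrals of $|\Phi|$ over horizontal segments tend to zero along suitable sequences $\omega\to\pm\infty$. We may therefore move the Laplace inversion integral from $\Re z=\gamma$ to $\Re z=-\gamma$, and \eqref{eq:L2} follows. The last statement comes from Lemmas~\ref{le:two} and~\ref{le:res}, with $J=2$ and $\delta=e^{-x_0-2H}\Delta_0$.
\end{proof}

\section{Proof of Theorem~\ref{th:all}}\label{sec:p1}

Let $J\ge4x_0$ be a large integer, so that $h:=Jk^{-J}\le1$. In the first two steps, $\omega_0\le|\omega|\le1/h$.

\medskip\noindent{\em Step 1. (Small particles cannot resonate)}
Let $x\le h$. Draw $y$ uniformly in $(x,x+h)$, then $v$ from $K(y,\cdot)$, and put $\ell=y-v\in[0,2h]$. Since $\E(\ell\,|\,y)=ay$, we have $\operatorname{Var}\ell\ge a^2h^2/12$. If $\ell'$ is an independent copy of $\ell$, then $|\omega(\ell-\ell')|\le2$, and so
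\[
\Delta(x,h,\omega)=h\big(1-|\E e^{i\omega\ell}|\big)\ge\frac h2\,\E\big(1-\cos\omega(\ell-\ell')\big)\ge\frac{2h\omega^2}{\pi^2}\operatorname{Var}\ell\ge ch^3 .
\]
Let $\varphi(x)=(1-x/h)_+$. By Lemma~\ref{le:two}, $|f|\le1$ implies $|Q_{i\omega}^2f|\le1-ch^3\varphi$, and therefore
\[
|Q_{i\omega}^{J+2}f|\le1-ch^3Q^J\varphi .
\]

\medskip\noindent{\em Step 2. (Every kernel produces small particles)}
Let $\xi,\xi_1,\xi_2,\dots$ be independent standard exponential variables and $\bar Q\phi(x)=\E\phi((x+\xi)/k)$. The operator $\bar Q$ preserves convexity, and Jensen's inequality gives $Q\phi\ge\bar Q\phi$ for convex $\phi$. By induction,
\[
Q^J\varphi(x)\ge\bar Q^J\varphi(x)=\E\,\varphi\Big(k^{-J}x+\sum_{j=1}^Jk^{-j}\xi_j\Big).
\]
If $x\le x_0$ and $\xi_j\le k^{j-J}/4$ for all $j\le J$, the argument of $\varphi$ is at most $h/2$. Thus $Q^J\varphi\ge\frac12\prod_{j=1}^J(k^{j-J}/8)\ge\frac128^{-J}k^{-J^2/2}$ on $[0,x_0]$. Lemma~\ref{le:res} now applies with $\delta=k^{-J^2/2-CJ}$. For some $\theta$ independent of $\omega$, it gives
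\[
[R(i\omega)]_\theta\le M:=k^{J^2/2+C_1J},
\]
and we may assume $M\ge1/\omega_0$. Let $f$ be as in \eqref{eq:f}. Using $[\,\cdot\,]\le[\,\cdot\,]_\theta$ and $[f]_\theta\le2$, and Lemma~\ref{le:low} for low frequencies, we obtain
\begin{equation}\label{eq:pow}
[R_0(i\omega)^lf]\le2M^l\qquad\text{for } l\ge1,\ |\omega|\le1/h .
\end{equation}

\medskip\noindent{\em Step 3. (Decay of a time average)}
We follow the smoothing proof \cite{CS} of the quantified Ingham theorem of \cite{BD}, keeping track of the constants. Let $u(t)=\la n(t),f\ra$ for $t\ge0$ and $u(t)=0$ for $t<0$. Fix a Schwartz function $\psi$ of integral one whose Fourier transform is supported in $[-1,1]$ and satisfies the Gevrey bounds $\|\hat\psi^{(l)}\|_\infty\le C^{l+1}l!^2$. With $\psi_h=h^{-1}\psi(\cdot/h)$,
\[
u*\psi_h(t)=\frac1{2\pi}\int e^{i\omega t}\,\la n^0,R_0(i\omega)f\ra\,\hat\psi(h\omega)\,d\omega ,
\]
as one sees by writing the corresponding formula for $e^{-\sigma t}u(t)$ and letting $\sigma\downarrow0$. The $l$-th derivative of $R_0(i\omega)$ is $(-i)^l\,l!\,R_0(i\omega)^{l+1}$. Integrating by parts $J$ times and using \eqref{eq:pow},
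\[
|u*\psi_h(t)|\le\frac{CM}h\Big(\frac{CJ^2M}t\Big)^J\|(1+x)n^0\|_1 .
\]
For large $t$ choose $J=\lfloor\sqrt{2\log t/\log k}-C_1-1\rfloor$. Then $t\ge k^JM$ and $h\le Cr(t)$. The factor in front of the norm is at most $k^{-J^2/2+O(J\log J)}$, hence at most $Ch$.

\medskip\noindent{\em Step 4. (Removing the average)}
The modulus $\Omega(h)=\sup_{0\le s\le h}\|\tau_sn^0-n^0\|_1$ is subadditive. For $t\ge1$ and all real $s$,
\[
|u(t)-u(t-hs)|\le C(1+|s|)\big(\Omega(h)+h\|n^0\|_1\big).
\]
If $hs\le t$, this follows from \eqref{eq:shift} and the contraction property. If $hs>t$, it follows from $|u|\le2\|n^0\|_1$. Integrating against $|\psi(s)|$ and adding the bound of Step~3, we get \eqref{eq:all} for large $t$. For bounded $t\ge2$ it is trivial.

The upper bound in \eqref{eq:sharp} is a special case of \eqref{eq:all}, and the lower bound was proved in Section~\ref{sec:ex}. By density every solution in $L^1$ converges to $\varrho N$, so $N$ is unique.\qed

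\section{Proof of Theorem~\ref{th:defect}}\label{sec:p2}

Only the decay estimate remains to be proved. Let $\zeta=(k-1-d)/k>0$. Constants may now depend on $d$.

\medskip\noindent{\em Step 1. (Law of the jump lengths)}
By \eqref{as}, $\int(F(x,y)-F(x,y'))\,dx=y'-y$. So, if $0\le f'\le1$ and $y<y'$,
\begin{equation}\label{eq:one}
Kf(y')-Kf(y)=\frac1k\int_0^\infty f'(x)\big(F(x,y)-F(x,y')\big)\,dx\le(1-\zeta)(y'-y).
\end{equation}
Define a probability $\nu_x$ on $[0,x+1]$ by $\la\nu_x,\phi\ra=\int_x^{x+1}\!\int\phi(y-v)K(y,dv)\,dy$. Given $\phi\in C_c(\mathbb R)$ with $0\le\phi\le1$, put $\Psi(s)=\int_s^\infty\phi$ and $\Theta(y)=\int\Psi(y-v)K(y,dv)$. Applying \eqref{eq:one} to $f(v)=\Psi(y+\varepsilon-v)$ gives
\[
\Theta(y+\varepsilon)-\Theta(y)\le(1-\zeta)\varepsilon+\int\big(\Psi(y+\varepsilon-v)-\Psi(y-v)\big)K(y,dv).
\]
Integrate over $y\in(x,x+1)$. Since $0\le\Theta\le\|\phi\|_1$, the left-hand side contributes at least $-\varepsilon\|\phi\|_1$. Dividing by $\varepsilon\to0$, we find $\la\nu_x,\phi\ra\le1-\zeta+\|\phi\|_1$. Hence $\nu_x(A)\le1-\zeta+|A|$ for every Borel set $A$.

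Let $p_x$ be the minimum of $1$ and the density of the absolutely continuous part of $\nu_x$. Take for $A$ the union of $\{p_x=1\}$ and a null set carrying the singular part. Then $\int p_x=|A|+1-\nu_x(A)\ge\zeta$.

\medskip\noindent{\em Step 2. (Decay for bounded data)}
For $|\omega|\ge\omega_0$ and any $\alpha$, the set of $\ell\in[0,x_0+1]$ such that $\omega\ell-\alpha$ is within $\eta$ of $2\pi\Z$ has measure at most $C\eta$. Choosing $\eta$ a small multiple of $\zeta$, we get for $x\le x_0$
\[
\Delta(x,H,\omega)\ge\min_\alpha\int\big(1-\cos(\omega\ell-\alpha)\big)p_x(\ell)\,d\ell\ge c\,\zeta^3 .
\]
So \eqref{eq:crit} holds, and with it \eqref{eq:L2}.

\medskip\noindent{\em Step 3. (Decay for all data)}
Keeping only the paths with exactly one jump, we see that $P_1(x,\cdot)$ dominates the density $n^0_x(v)=e^{-1}p_x(x+1-v)$. Its integral $\varrho_x$ is at least $\delta:=\zeta/e$. By Step~2 there is a time $T\ge2/a$, depending only on $k$ and $d$, such that $\|S_{T-1}n_x^0-\varrho_xN\|_1\le\delta/2$ for all $x\le x_0$. Then, for $x,x'\le x_0$,
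\[
\|P_T(x,\cdot)-P_T(x',\cdot)\|_1\le(1-\varrho_x)+(1-\varrho_{x'})+|\varrho_x-\varrho_{x'}|+\delta\le2-\delta .
\]
Since $Lx=1-ax$, the mean of $P_t(x,\cdot)$ is at most $e^{-at}x+1/a$. Harris's theorem therefore applies to $P_T$ with $A=x_0$, and gives the estimate at the times $jT$. The bound on the mean extends it to all $t$.\qed

\section{Proof of Theorem~\ref{th:split}}\label{sec:p3}

The upper bounds were proved in Section~\ref{sec:ex}. Here $k\ge2$, and $c$, $C$, $\omega_0$, $H$ are absolute.

\medskip\noindent{\em Step 1. (Splitting prevents resonance)}
The jump lengths in one splitting add up to $\sum_i(y-x_i)=(m-1)y$. Write $\alpha=2\pi b$ and $\omega y-\alpha=2\pi\vartheta$. From $1-\cos2\pi s\ge8|s|_\T^2$ and the Cauchy--Schwarz inequality,
\[
\int\big(1-\cos(\omega(y-v)-\alpha)\big)K(y,dv)\ge\frac8k\,\E\,\frac{|(m-1)\vartheta-b|_\T^2}m .
\]
If $|\omega|\ge\omega_0$ and $y$ runs over an interval of length $H$, then $\vartheta$ runs over an interval of length at least one. When $m\equiv k$, we deduce \eqref{eq:crit} with $\Delta_0=c/k^2$, and Lemma~\ref{le:exp} gives $\gamma_{\rm f}(k)\ge c/k$. In general $\PP(m\le2k)\ge1/2$, so \eqref{eq:crit} holds with
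\[
\Delta_0=\frac ck\,\inf_b\int_0^1W_b(\vartheta)\,d\vartheta,\qquad W_b(\vartheta)=\min_{1\le j\le q_1}\frac{|j\vartheta-b|_\T^2}j,\qquad q_1=\lceil2k\rceil .
\]

\medskip\noindent{\em Step 2. (A Diophantine estimate)}
For $1\le q\le q_1$ write $b=l/q-\sigma\eta$, with $l\in\Z$, $\sigma=\pm1$ and $0\le\eta\le1/(2q)$. For each residue $p$ prime to $q$, consider the arc
\[
\vartheta=p/q+\sigma s,\qquad0<s<1/(4qq_1).
\]
These arcs are disjoint modulo $1$, because distinct fractions with denominators $q,q'$ are at least $1/(qq')$ apart. On such an arc, for $1\le j\le q_1$,
\[
j\vartheta-b=(jp-l)/q+\sigma(js+\eta),\qquad js\le js+\eta<3/(4q).
\]
Thus $|j\vartheta-b|_\T\ge js$ if $jp\equiv l\pmod q$, and $|j\vartheta-b|_\T\ge1/(4q)\ge q_1s$ otherwise. It follows that $W_b(\vartheta)\ge j(p)s^2$, where $j(p)\in\{1,\dots,q\}$ solves $jp\equiv l$. Since $j(p)+j(-p)$ is a positive multiple of $q$, we have $\sum_pj(p)\ge q\,\phi(q)/2$, with $\phi$ Euler's function. Therefore
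\[
\int_0^1W_b\ge\sum_{q=1}^{q_1}\frac{q\,\phi(q)}{6\,(4qq_1)^3}\ge c\,\frac{\log k}{k^3},
\]
by the classical estimate $\sum_{q\le q_1}\phi(q)/q^2\ge c\log q_1$. Lemma~\ref{le:exp} gives the lower bound on $\gamma_{\rm s}(k)$.

\medskip\noindent{\em Step 3. (The constant $\pi^2/6$: a maximum principle)}
Let $m\equiv k$, fix $0<\lambda<\pi^2/6$ and put $\theta=2/k^2$. We claim that for large $k$, for all kernels and all $|\omega|\ge\omega_0$,
\begin{equation}\label{eq:apriori}
[(i\omega-L)f]_\theta\ge\lambda k^{-2}[f]_\theta,\qquad f\in D(L).
\end{equation}
This will finish the proof. Indeed, \eqref{eq:apriori} keeps $R(z)$ bounded as $z\to i\omega$ from the right half-plane. So $R(i\omega)$ exists with $[R(i\omega)]_\theta\le k^2/\lambda$, and Lemma~\ref{le:exp} gives $k\gamma_{\rm f}(k)\ge\lambda$ for large $k$.

Suppose that, for arbitrarily large $k$, there are a kernel, a frequency $|\omega|\ge\omega_0$ and $f\in D(L)$ such that $[f]_\theta=1$ and $g=(i\omega-L)f$ satisfies $[g]_\theta\le\lambda k^{-2}$. By \eqref{eq:fix},
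\[
|f(x)|\le1+\theta(x+1)/k+\lambda k^{-2}(1+\theta+\theta x),
\]
which is at most $1+0.9\,\theta x$ for $x\ge1$ and $k$ large. So the norm of $f$ is attained at some $\bar x\in[0,1]$. Set $u=e^{-i\omega x}f$, and multiply $f$ by a constant of modulus one so that $u(\bar x)=1+\theta\bar x$. The function $w:=u-u'=e^{-i\omega x}(Kf+g)$ satisfies
\[
|w(y)|\le1+Ck^{-2}(1+y),\qquad u(x)=\int_x^\infty e^{x-y}w(y)\,dy .
\]
For a splitting $y=x_1+\dots+x_k$ define
\[
\varepsilon_j=1+\theta x_j-\Re\big(e^{-i\omega(y-x_j)}u(x_j)\big)\ge0 .
\]
Taking the real part in the formula for $u(\bar x)$ gives
\begin{equation}\label{eq:budget}
\int_{\bar x}^\infty e^{\bar x-y}\;\E\Big[k\sum_j\varepsilon_j\Big]\,dy\le\lambda+o(1)\qquad\text{as }k\to\infty .
\end{equation}

\medskip\noindent{\em Step 4. (The constant $\pi^2/6$: adding up the phases)}
Let $x_*\in[0,\bar x]$ be the first point where $|u|\ge1-k^{-3/2}$, and let $\alpha=\arg u(x_*)$. Since $|w|^2=|u|^2-(|u|^2)'+|u'|^2$,
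\begin{equation}\label{eq:energy}
\int_{x_*}^\infty e^{x_*-y}|u'|^2dy=\int_{x_*}^\infty e^{x_*-y}|w|^2dy-|u(x_*)|^2\le Ck^{-3/2}.
\end{equation}
Fix $Y>1$. We show that, uniformly over $y\le Y$ and over all splittings of $y$,
\begin{equation}\label{eq:point}
k\sum_j\varepsilon_j\ge2\pi^2\,\Big|\frac{(k-1)\omega y-k\alpha}{2\pi}\Big|_\T^2-o(1).
\end{equation}
The right-hand side is less than $5$, so we may assume $\sum\varepsilon_j\le5/k$. As $\varepsilon_j\ge1-|u(x_j)|$, we have $|u(x_j)|\ge1-5/k$ for all $j$, and at most $5\sqrt k$ pieces are smaller than $x_*$. In particular $x_*\le2Y/k$. We use $|u'|\le3$ on $[0,Y]$ for those pieces, and \eqref{eq:energy} together with $\sum\sqrt{x_j}\le\sqrt{kY}$ for the others:
\[
\sum_j|u(x_j)-u(x_*)|\le15\sqrt k\,x_*+Ce^{Y/2}k^{-3/4}\sum_j\sqrt{x_j}=O(k^{-1/4}).
\]
So the numbers $u(x_j)$ have arguments $\alpha_j$ with $\sum\alpha_j=k\alpha+o(1)$. Put $2\pi s_j=\omega(y-x_j)-\alpha_j$. Then $\varepsilon_j\ge|u(x_j)|(1-\cos2\pi s_j)$. This forces $|s_j|_\T=O(k^{-1/2})$, and hence $\varepsilon_j\ge(2\pi^2-o(1))|s_j|_\T^2$. Now \eqref{eq:point} follows from $k\sum|s_j|_\T^2\ge|\sum s_j|_\T^2$.

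The main term in \eqref{eq:point} is periodic in $y$, with mean $\pi^2/6$ and period at most $H/(k-1)\to0$. Inserting it in \eqref{eq:budget} and letting $k\to\infty$, we find $\frac{\pi^2}6(1-e^{1-Y})\le\lambda$. This is false for large $Y$, which proves \eqref{eq:apriori}.\qed

\section{Concluding remarks}\label{sec:cr}

\begin{itemize}
\item[(a)] By Riesz--Thorin interpolation with the bound $\|n(t)-\varrho N\|_1\le2\|n^0\|_1$, estimate \eqref{eq:split} extends to data with $(1+x)^2n^0\in L^p$, $1<p<2$, with $\gamma$ replaced by $2\gamma(p-1)/p$.

\item[(b)] For $p=1$ there is no uniform decay at all, even for one fixed symmetric binary kernel. The reason is akin to the Wiener--Pitt phenomenon \cite{WP}. Write $y$ as an infinite sum of distinct powers of $2$, and give each term to one of the two fragments by tossing a fair coin. If $y$ is uniform modulo $1$, the jump length modulo $1$ has the law $\nu$ under which the binary digits are independent and equal to $1$ with probability $1/4$. Given the past, each $Y_j$ has density at most $2$ modulo $1$. So, whatever $Z_0$, the sum of the first $j$ jump lengths has law at most $2^j\nu^{*j}$ on $\mathbb R/\Z$.

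The measure $\nu^{*j}$ is ergodic for the doubling map, as a factor of a Bernoulli shift. It is not the Lebesgue measure, since $\int e^{2i\pi x}d\nu=\prod_{l\ge1}\frac14(3+e^{2i\pi2^{-l}})\ne0$. Hence it is singular. Given $t$ and $\varepsilon$, there is thus a compact null set $A\subset\mathbb R/\Z$ that contains $Z_t-Z_0$ modulo $1$ with probability at least $1-\varepsilon$, for every $Z_0$. For $n^0=\eta^{-1}{\bf 1}_{(1,1+\eta)}$, the solution at time $t$ gives mass at least $1-\varepsilon$ to $A+[0,\eta]+\Z$, whose $N$-measure tends to zero with $\eta$. So at every time the supremum of $\|n(t)-N\|_1$ over probability densities $n^0$ on $(1,2)$ equals $2$. In particular, Theorem~\ref{th:split} cannot be derived from a spectral gap in a weighted $L^1$-space.

\item[(c)] Taking absolute values in the anti-derivative argument of \cite{LP} leads to the exponent $(k-1-2d)B$, which is positive on only half of the range of Theorem~\ref{th:defect}. For small $d$, and in particular under \eqref{mono}, that explicit exponent is better than the one our proof provides.

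\item[(d)] Our constants are computable, but we have not optimised them, and we have not determined $\gamma_{\rm f}(k)$ for any fixed $k$. For binary fragmentation we prove only that $0<\gamma_{\rm f}(2)\le2-4/\pi$.
\end{itemize}

\end{document}
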